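\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}

\begin{document}

\title{A SHARP TWO-LOOP NO-GO THEOREM\\ FOR keV STERILE NEUTRINO DARK MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If one of three right-handed neutrinos is keV Dark Matter, the X-ray limit on its mixing is thought to leave one active neutrino practically massless: $m_{\min}\le M_1\theta_1^2$, with loop corrections of about $10^{-13}$~eV. We determine what remains of this No-Go theorem for arbitrary masses and perturbative couplings of the two other singlets. We first isolate, to all orders, the part of the light mass matrix that can raise its rank. Bounding this part at its leading (two-loop) order adds to the tree-level limit a term $m_*\simeq 0.10~{\rm eV}\times\hat\theta\hat y$, where $\hat\theta$ and $\hat y$ are essentially the $\tau$-flavor mixing and Yukawa coupling of the heavy pair. The coefficient is optimal: up to stated small corrections, a generic light mass matrix can be realized if and only if $|(m_\nu^{-1})_{\tau\tau}|\ge 1/m_*$. Quasi-degenerate neutrinos therefore stay excluded, but the tree-level inequality does not hold in general. We give a fine-tuned example with $m_{\min}=0.1$~meV and an arbitrarily small Dark Matter mixing.
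\end{abstract}

\noindent PACS numbers: 14.60.Pq; 14.60.St; 12.15.Lk; 95.35.+d

\tableofcontents

\section{\label{sec:intro}Introduction}

Neither \emph{Dark Matter} (DM) nor neutrino masses are accounted for by the Standard Model (SM). Three right-handed neutrinos can address both, if one of them, $N_1$, has a mass of a few keV and a tiny mixing $\theta_1$ with the active flavors. The best known setting of this kind is the $\nu$MSM~\cite{ABS}. Merle's review~\cite{Review} surveys the models which produce such a spectrum and collects the general theorems which they obey.

The most restrictive of these is a \emph{No-Go theorem}~\cite{ABS,BNRS,Merle,Review}: in a type~I seesaw with three singlets, keV DM is incompatible with quasi-degenerate active neutrinos. Refs.~\cite{Merle,Review} state it for a real Casas-Ibarra matrix. Its strongest known form holds for complex couplings as well and bounds the lightest active mass~\cite{ABS,FHY,Drewes},
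\begin{equation}
 m_{\min}\le M_1\theta_1^2 .
 \label{eq:tree}
\end{equation}
Since X-ray searches make the right-hand side minute, an almost massless neutrino is regarded as a firm prediction of these settings.

Eq.~\eqref{eq:tree} is a tree-level result. One-loop effects do not lift a massless state~\cite{GN,Zhang}, but the exchange of two $W$-bosons does~\cite{PT,BM,CGGM,Aparici}. Davidson, Isidori, and Strumia~\cite{DIS} obtained $m_{\min}\sim10^{-13}$~eV from two-loop running below the seesaw scale. This value has been confirmed~\cite{XZ,ILZ} and is still the one in use~\cite{DK}. It is proportional to the light neutrino masses themselves. However, the contributions of the two heavy singlets to $m_\nu$ can be many orders of magnitude larger than their sum~\cite{KS}, even if the singlets are not degenerate~\cite{LMP}. In that regime the estimate does not apply, and to our knowledge no upper bound on $m_{\min}$ has been derived.

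We derive such a bound and show that its coefficient is optimal. With $\hat\theta$ and $\hat y$ as defined in Eq.~\eqref{eq:hats}, it reads
\begin{equation}
 m_{\min}\le M_1\theta_1^2+0.10~{\rm eV}\times\hat\theta\,(\hat y+2.1\,\hat\theta)+2\cdot10^{-10}\,m_{\max},
 \label{eq:intro}
\end{equation}
up to small relative corrections. The first term is the known tree-level bound, and the last one covers the known radiative effect. The middle term is new, and it can dominate both.

Several of our ingredients come from earlier work. The two-$W$ amplitude is known; the form closest to ours is that of Ref.~\cite{Aparici}, where it gives mass to the ordinary neutrinos in models with further generations. The special role of the $\tau\tau$ entry is visible in the renormalization group solution of Ref.~\cite{DIS}. Two-loop corrections to cancellations in the seesaw formula were considered in Refs.~\cite{AR,LMP}. What we add is an all-order decomposition which stays valid in the presence of such cancellations, the resulting bound, and its converse.

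We fix the notation and recall the tree-level argument in Sec.~\ref{sec:general}. The structure of the loop corrections is worked out in Sec.~\ref{sec:seesaw}. The central part is Sec.~\ref{sec:nogo}, which contains the No-Go theorem and its converse. We apply both in Sec.~\ref{sec:models} and conclude in Sec.~\ref{sec:conc}. The loop calculation and the estimates of the loop function are given in Appendices~\ref{app:diagram} and~\ref{app:F}.

\section{\label{sec:general}General features of the setting}

\subsection{Notation and accuracy}

We extend the SM by three singlets $N_I$ and by nothing else. The charged lepton Yukawa matrix and $M_R={\rm diag}(M_1,M_2,M_3)$ are diagonal, and $m_D=vY$ with $v=174$~GeV. The DM particle is $N_1$, and $M_2\le M_3\le M_{\rm Planck}$. We define
\begin{equation}
 \theta_{\alpha I}=\frac{(m_D)_{\alpha I}}{M_I},\qquad \theta_I^2=\sum_\alpha|\theta_{\alpha I}|^2,\qquad w_{\alpha I}=\sqrt{M_I}\,\theta_{\alpha I}.
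\end{equation}
The columns of $w$ are called $w_I$ and its rows $w_\alpha$, so that $|w_I|^2=M_I\theta_I^2$. The largest singular value of a matrix is denoted by $\|\cdot\|$. The smallest and largest singular values of $m_\nu$ are $m_{\min}$ and $m_{\max}$.

The loop effects will weight each flavor by $p_\alpha=m_\alpha^2/m_\tau^2$. We thus introduce $P={\rm diag}(p_e,p_\mu,1)$ and
\begin{equation}
 \hat\theta^2=\sum_{I=2,3}\sum_\alpha p_\alpha^2|\theta_{\alpha I}|^2,\qquad
 \hat y^2=\sum_{I=2,3}\sum_\alpha p_\alpha^2|Y_{\alpha I}|^2 .
 \label{eq:hats}
\end{equation}
Since $p_\mu^2\simeq1.2\cdot10^{-5}$, these are in practice the total mixing and the total Yukawa coupling of $N_{2,3}$ in the $\tau$ flavor. The Cauchy-Schwarz inequality gives $|Pw_2|^2+|Pw_3|^2\le v\hat\theta\hat y$.

All our theorems are statements in renormalized perturbation theory. The symbol $\epsilon$ stands for any of the usual relative corrections: a squared coupling over $16\pi^2$ (possibly times logarithms of mass ratios), a squared mixing angle, or $m_{\max}/M_I$. We assume that such corrections are small, $\epsilon\ll1$. We do \emph{not} assume that $\epsilon|w_I|^2\ll m_{\max}$. The loop correction to a single term of the seesaw formula may thus be far larger than $m_\nu$, and we are not allowed to drop it.

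\subsection{The X-ray bound and the tree-level theorem}

The simplified X-ray limit used in Ref.~\cite{Review} amounts to $M_1\theta_1^2\lesssim18~{\rm meV}\,(1~{\rm keV}/M_1)^4$. Recent searches reach $\sin^2(2\theta_1)\sim10^{-11}$ near $7$~keV~\cite{Xray}, which corresponds to $M_1\theta_1^2\sim 2\cdot10^{-8}$~eV.

At tree level, $m_\nu=-\sum_Iw_Iw_I^T$. There is always a unit vector $u$ with $w_2^Tu=w_3^Tu=0$, and $m_{\min}\le|m_\nu u|\le|w_1|^2$ is Eq.~\eqref{eq:tree}. The only input is that two singlets contribute a matrix of rank at most two, which is the \emph{seesaw fair play rule}~\cite{SV,Xing}. We therefore need to know by how much loops violate this rule.

\section{\label{sec:seesaw}Seesaw theorems beyond tree level}

\subsection{Fair play to all orders}

Most loop corrections only redefine the vectors $w_I$. The first theorem separates them from the rest.

\begin{theorem}\label{th:fair}
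\emph{Radiative fair play rule}\\
To every order in perturbation theory,
\begin{equation}
 m_\nu=\Nn^T\left(-b_1b_1^T-b_2b_2^T-b_3b_3^T+S\right)\Nn ,
 \label{eq:decomp}
\end{equation}
where $\Nn=\mathbf 1+\Ord(\epsilon)$, $b=w\,(\mathbf 1+\Ord(\epsilon))$ row by row, and $|b_1|^2=M_1\theta_1^2\,(1+\Ord(\epsilon))$. The electron row and column of $S$ vanish, and for $m_\mu=m_e$ only $S_{\tau\tau}$ can be non-zero. The matrix $S$ first appears at two loops, where it is given by Eq.~\eqref{eq:DD}.
\end{theorem}

\begin{proof}
Let $\Gamma_{LL}$, $\Gamma_{LR}$, and $\Gamma_{RR}$ be the blocks of the one-particle irreducible mass matrix at zero momentum, tree level included. Eliminating the singlets gives
\begin{equation}
 m_\nu=\Nn^T\left(\Gamma_{LL}-\Gamma_{LR}\Gamma_{RR}^{-1}\Gamma_{LR}^T\right)\Nn ,
 \label{eq:schur}
\end{equation}
where $\Nn$ normalizes the light fields and rotates them to the physical flavor basis.

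Each diagram has one open fermion line, and lepton number enters it through every external $\nu_\alpha$. The SM vertices conserve this number and the flavor along the line. In $\Gamma_{LL}$ and $\Gamma_{LR}$, the line starting at $\nu_\alpha$ must therefore reach a first neutrino Yukawa vertex or $m_D$ insertion, which supplies a factor $Y_{\alpha I}$. We call the piece of the line up to this point a \emph{leg}. Apart from that factor, the leg depends on $\alpha$ only through $a_\alpha=m_\alpha^2$. All other flavor indices in the diagram are summed over. Minimal subtraction preserves this structure. Hence
\begin{align}
 (\Gamma_{LL})_{\alpha\beta}&=w_\alpha A(a_\alpha,a_\beta)w_\beta^T,\nonumber\\
 (\Gamma_{LR})_{\alpha I}&=\left[w_\alpha B(a_\alpha)M_R^{1/2}\right]_I,\qquad \Gamma_{RR}=M_R^{1/2}RM_R^{1/2}.
\end{align}
The matrices $A$, $B$, and $R$ act on the singlet indices. They depend on all parameters of the theory, but on the external flavors only as displayed. At tree level $A=0$ and $B=R=\mathbf 1$. The bracket in Eq.~\eqref{eq:schur} has the entries
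\begin{equation}
 -w_\alpha C(a_\alpha,a_\beta)w_\beta^T,\qquad C(a,a')=B(a)R^{-1}B(a')^T-A(a,a')=\mathbf 1+\Ord(\epsilon),
 \label{eq:C}
\end{equation}
with $C(a,a')^T=C(a',a)$.

The matrix $C_0=C(a_e,a_e)$ is symmetric and close to $\mathbf 1$, so it has a symmetric inverse square root. Define
\begin{align}
 b_\alpha&=w_\alpha C(a_\alpha,a_e)C_0^{-1/2},\nonumber\\
 S_{\alpha\beta}&=-w_\alpha\left[C(a_\alpha,a_\beta)-C(a_\alpha,a_e)C_0^{-1}C(a_e,a_\beta)\right]w_\beta^T .
 \label{eq:Sdef}
\end{align}
Then Eq.~\eqref{eq:decomp} is an identity, and $S_{\alpha\beta}=0$ whenever $a_\alpha$ or $a_\beta$ equals $a_e$. The theory is invariant under a simultaneous sign change of $N_1$ and of the first column of $Y$. Every term in $b_1$ is thus odd in that column, and the correction to $b_1$ is of order $\epsilon|w_1|$.

It remains to find the leading term of $S$, for which subscripts on $A$ and $B$ will count loops. At one loop only neutral bosons contribute to $\Gamma_{LL}$~\cite{GL}, so $A_1$ does not depend on $a$ or $a'$. We can therefore write
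\begin{equation}
 C(a,a')=B(a)\left[R^{-1}-A_1-\delta(a,a')\right]B(a')^T,
\end{equation}
where $\delta=A_2(a,a')-B_1(a)A_1-A_1B_1(a')^T$ up to three-loop terms. The outer factors $B$ can be pulled out of the bracket in Eq.~\eqref{eq:Sdef}. To first order in $\delta$, what is left is $-\Delta\delta$, with the double difference
\begin{equation}
 \Delta f(a,a')=f(a,a')-f(a,a_e)-f(a_e,a')+f(a_e,a_e).
\end{equation}
This operation removes every term which depends on only one of the two arguments. We arrive at
\begin{equation}
 S_{\alpha\beta}=w_\alpha\,\Delta A_2(a_\alpha,a_\beta)\,w_\beta^T+\text{(three loops)} .
 \label{eq:DD}
\end{equation}
\end{proof}

Note that we have only inverted matrices close to $\mathbf 1$, and never $m_\nu$ itself. This is why cancellations between $N_2$ and $N_3$ do no harm.

\subsection{The two-loop term}

From now on we set $m_e=0$. Keeping it would multiply the integrand below by factors between $0$ and $1$, which does not affect any upper bound.

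\begin{theorem}\label{th:loop}
\emph{Slope theorem}\\
Up to terms of order $\epsilon K(v\hat\theta\hat y+M_1\theta_1^2)$,
\begin{equation}
 S_{\alpha\beta}=K\,p_\alpha p_\beta\sum_Iw_{\alpha I}w_{\beta I}F_{\alpha\beta}(M_I),\qquad
 K=\frac{G_F^2m_\tau^4}{8\pi^4}=1.74\cdot10^{-12},
 \label{eq:S}
\end{equation}
with $F_{\alpha\beta}$ given in Eq.~\eqref{eq:F}. For $\alpha,\beta\in\{\mu,\tau\}$ and all $M>0$, the slope $\sigma=dF_{\alpha\beta}/d\ln M^2$ obeys
\begin{equation}
 0<\sigma\le1,\qquad \frac14\left(1-\frac{m_\tau}{M}\right)\le\sigma\le\frac14+\frac{3M_W}{4M},
 \label{eq:slope}
\end{equation}
and $0\le F_{\alpha\beta}(M)\le\ln(1+M^2/m_\mu^2)+\pi^2/6$.
\end{theorem}

\begin{proof}
A diagram survives the double difference only if both legs contain a charged lepton. This requires four charged-boson vertices on the open line. Each incoming neutrino emits a positive boson at its end of the line, so the two outer vertices cannot be joined to each other. Joining each to its neighbor gives a reducible diagram. Only the crossed two-$W$ diagram is left, and Appendix~\ref{app:diagram} evaluates it to Eq.~\eqref{eq:S}. The higher orders in Eq.~\eqref{eq:Sdef} also vanish for $a_\alpha=0$ or $a_\beta=0$. They thus carry the same factors $p_\alpha w_\alpha$ and $p_\beta w_\beta$, and at least one more power of $\epsilon$. The inequalities are proved in Appendix~\ref{app:F}.
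\end{proof}

With the abbreviations
\begin{equation}
 \ell=\tfrac12\ln(M_3/M_2),\qquad D_{\alpha\beta}=F_{\alpha\beta}(M_3)-F_{\alpha\beta}(M_2),
\end{equation}
integrating Eq.~\eqref{eq:slope} yields
\begin{equation}
 0\le D_{\alpha\beta}\le4\ell,\qquad \ell-\frac{m_\tau}{2M_2}\le D_{\alpha\beta}\le\ell+\frac{3M_W}{2M_2}.
 \label{eq:D}
\end{equation}
The physical point is that $F$ increases strictly. If two singlets of different masses cancel in the seesaw formula, they cannot also cancel in $S$.

\section{\label{sec:nogo}The No-Go theorem and its converse}

\subsection{The upper bound}

We will need the constant
\begin{equation}
 c_*=\max_{\ell\ge0}\frac{\ell}{2\cosh\ell}=0.3314 .
\end{equation}
The maximum lies at $\ell_*\tanh\ell_*=1$, \emph{i.e.}, at $\ell_*=1.200$ or $M_3/M_2=11.0$.

\begin{theorem}\label{th:nogo}
\emph{Two-loop No-Go theorem}\\
For all masses $M_{2,3}$ and all complex Yukawa couplings, up to relative corrections of $\Ord(\epsilon)$,
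\begin{equation}
 m_{\min}\le M_1\theta_1^2+K\hat\theta\left(c_*v\hat y+\tfrac32M_W\hat\theta\right)+2\cdot10^{-10}\,m_{\max}.
 \label{eq:main}
\end{equation}
The sum of the last two terms bounds $\|S\|$, apart from a negligible fraction of $M_1\theta_1^2$.
\end{theorem}

\begin{proof}
Choose a unit vector $u$ with $b_2^T\Nn u=b_3^T\Nn u=0$. By Theorem~\ref{th:fair},
\begin{equation}
 m_{\min}\le|m_\nu u|\le\left(M_1\theta_1^2+\|S\|\right)(1+\Ord(\epsilon)).
\end{equation}
To bound $S$, put $\hat w_I=Pw_I$ and $m'=m_\nu+w_1w_1^T$. Eq.~\eqref{eq:C} implies
\begin{equation}
 \hat w_2\hat w_2^T+\hat w_3\hat w_3^T=-Pm'P+\Ord(\epsilon)\,(v\hat\theta\hat y+\|m'\|+M_1\theta_1^2).
\end{equation}
Inside $S$, which is already of two-loop order, the last term only adds to the remainder. Let $\hat w_J$ be the shorter of $\hat w_2$ and $\hat w_3$, let $\hat w_{J'}$ be the other one, and set $x=|\hat w_J|^2$. Eliminating $\hat w_{J'}$ from Eq.~\eqref{eq:S} gives
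\begin{equation}
 S=\pm K\,(\hat w_J\hat w_J^T)\circ D-K\,(Pm'P)\circ F(M_{J'})+K\,(\hat w_1\hat w_1^T)\circ F(M_1),
 \label{eq:split}
\end{equation}
where $\circ$ is the entrywise product. We bound each term by its Frobenius norm. Below the Planck mass $F_{\alpha\beta}<95$, so the last two terms contribute less than $2\cdot10^{-10}(m_{\max}+2M_1\theta_1^2)$. By Eq.~\eqref{eq:D}, the first one contributes at most
\begin{equation}
 Kx\left(\ell+\frac{3M_W}{2M_2}\right).
 \label{eq:first}
\end{equation}
The definitions in Eq.~\eqref{eq:hats} show that
\begin{equation}
 \hat\theta^2\ge x\left(\frac1{M_2}+\frac1{M_3}\right),\qquad v^2\hat y^2\ge x\,(M_2+M_3).
 \label{eq:xbounds}
\end{equation}
The product of these two inequalities gives $2x\cosh\ell\le v\hat\theta\hat y$, and hence $x\ell\le c_*v\hat\theta\hat y$. The first one alone gives $x/M_2\le\hat\theta^2$. Inserting both into Eq.~\eqref{eq:first} completes the proof.
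\end{proof}

Since $c_*Kv=0.10$~eV and $3M_W/(2c_*v)=2.1$, this is Eq.~\eqref{eq:intro}.

\subsection{Every generic mass matrix can be reached}

It is not obvious that the new term can ever be large, because the much larger one- and two-loop terms in $b_2b_2^T+b_3b_3^T$ have to cancel while the oscillation data are reproduced. The next theorem shows that this is possible. The six complex Yukawa couplings of $N_{2,3}$ are just enough to fit the six entries of $m_\nu$.

Let $e_\tau=(0,0,1)^T$ and $E=e_\tau e_\tau^T$. We call an invertible symmetric matrix $m$ \emph{generic} if $(m^{-1})_{\tau\tau}\neq0$ and $(m_{e\tau},m_{\mu\tau})\ne(0,0)$. The second condition is guaranteed by the oscillation data.

\begin{theorem}\label{th:conv}
\emph{Realization theorem}\\
Fix a generic matrix $m$ and masses $M_3>M_2\gg m_\tau$. For sufficiently small $\epsilon$, $p_\mu$, and $M_1\theta_1^2/m_{\min}$, there are Yukawa couplings of $N_{2,3}$ for which $m_\nu=m$. To leading order in these quantities and in $K$,
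\begin{equation}
 w_{\tau2}^2=-w_{\tau3}^2=-\frac{1}{K\,D_{\tau\tau}\,(m^{-1})_{\tau\tau}},\qquad w_2\propto w_3\propto m\,\xi ,
 \label{eq:solution}
\end{equation}
where $\xi=(\xi_e,\xi_\mu,0)^T$ solves $\xi^Tm\,\xi=0$. The smallness of $\epsilon$ includes the requirement that these couplings be perturbative.
\end{theorem}

\begin{proof}
Absorb $\Nn$ into $b_I$ and $S$. The map $(w_2,w_3)\mapsto(b_2,b_3)$ and its first derivatives differ from the identity by $\Ord(\epsilon)$. It can thus be inverted by iteration, and we may regard $b_{2,3}$ as the free parameters. This step takes care of all loop corrections which are large compared to $m$.

With $\lambda=KD_{\tau\tau}/2$, we trade $b_{2,3}$ for two vectors $f$ and $h$,
\begin{equation}
 b_2=\frac{1}{\sqrt2}\left(\frac{f}{\sqrt\lambda}+\sqrt\lambda\,h\right),\qquad
 b_3=\frac{-i}{\sqrt2}\left(\frac{f}{\sqrt\lambda}-\sqrt\lambda\,h\right).
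\end{equation}
Then $b_2b_2^T+b_3b_3^T=fh^T+hf^T$ exactly, and Eq.~\eqref{eq:S} gives $S=-f_\tau^2E$ at leading order. The condition $m_\nu=m$ becomes
\begin{equation}
 fh^T+hf^T+f_\tau^2E+\rho(f,h)=-m .
 \label{eq:fh}
\end{equation}
The remainder $\rho$ collects $b_1b_1^T$ and terms of relative order $\epsilon$, $p_\mu$, and $KF$. It is small together with its first derivatives, and it contains no inverse power of $\lambda$ because the rescaling has compensated the factor $K$ in $S$.

We first solve Eq.~\eqref{eq:fh} for $\rho=0$. The $e$-$\mu$ block of $m$ is invertible, since its determinant is $(m^{-1})_{\tau\tau}\det m$. There are thus two vectors $\xi_\pm$ without $\tau$ component such that $\xi_\pm^Tm\,\xi_\pm=0$ and $\xi_+^Tm\,\xi_-=1$. Together with $n=m^{-1}e_\tau$ they form a basis. Acting on this basis, one verifies that
\begin{equation}
 m=(m\xi_+)(m\xi_-)^T+(m\xi_-)(m\xi_+)^T+\frac{E}{(m^{-1})_{\tau\tau}} .
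\end{equation}
As $(m_{e\tau},m_{\mu\tau})\neq(0,0)$, we can choose the labels such that $(m\xi_+)_\tau\ne0$. A solution is $f=\kappa\,m\xi_+$ and $h=-m\xi_-/\kappa$, with $\kappa$ fixed by $f_\tau^2=-1/(m^{-1})_{\tau\tau}$. This is Eq.~\eqref{eq:solution}.

To include $\rho$, we show that the linearization at this solution is invertible. Suppose that
\begin{equation}
 \delta f\,h^T+h\,\delta f^T+f\,\delta h^T+\delta h\,f^T+2f_\tau\,\delta f_\tau\,E=0 .
\end{equation}
We have $n^Tf=n^Th=0$ and $n_\tau\neq0$. Multiplying by $n$ from both sides thus gives $\delta f_\tau=0$. Multiplying from one side then shows that $\delta f$ and $\delta h$ lie in the span of the independent vectors $f$ and $h$. Comparing the coefficients of $ff^T$, $hh^T$, and $fh^T+hf^T$ leaves $(\delta f,\delta h)=t\,(f,-h)$, and $\delta f_\tau=0$ forces $t=0$. The linearization is an injective map from $\mathbb C^6$ to $\mathbb C^6$, and hence invertible. By the implicit function theorem, the solution persists for small $\rho$.
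\end{proof}

The two theorems combine into an exact criterion at leading order.

\begin{corollary}\label{cor}
\emph{Allowed light neutrino mass matrices}\\
Let $m_*=c_*Kv\,\theta_0y_0$. Neglect $\epsilon$, $p_\mu$, $\theta_0/y_0$, $M_1\theta_1^2/m_{\min}$, and the last term of Eq.~\eqref{eq:main}. A generic matrix $m_\nu$ can be realized with $\hat\theta\le\theta_0$ and $\hat y\le y_0$ if and only if
\begin{equation}
 |(m_\nu^{-1})_{\tau\tau}|\ge\frac1{m_*}.
 \label{eq:iff}
\end{equation}
If the Majorana phases are left free, the allowed spectra are exactly those with
\begin{equation}
 \sum_{k=1}^3\frac{|U_{\tau k}|^2}{m_k}\ge\frac1{m_*},
 \label{eq:spectra}
\end{equation}
where $U$ is the leptonic mixing matrix.
\end{corollary}

\begin{proof}
In this limit $m_\nu-S_{\tau\tau}E$ has rank at most two. Its determinant vanishes, which is the sum rule
\begin{equation}
 S_{\tau\tau}\,(m_\nu^{-1})_{\tau\tau}=1 .
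\end{equation}
Theorem~\ref{th:nogo} gives $|S_{\tau\tau}|\le m_*$, so Eq.~\eqref{eq:iff} is necessary.

Conversely, apply Theorem~\ref{th:conv} with $M_{2,3}=(vy_0/\theta_0)\,e^{\mp\ell_*}$. These masses are far above $M_W$, so $D_{\tau\tau}=\ell_*$ by Eq.~\eqref{eq:D}. Both relations in Eq.~\eqref{eq:xbounds} are equalities for this solution, and they give
\begin{equation}
 \frac{\hat\theta^2}{\theta_0^2}=\frac{\hat y^2}{y_0^2}=\frac{1}{m_*\,|(m_\nu^{-1})_{\tau\tau}|}\le1 .
\end{equation}
Finally, the left-hand side of Eq.~\eqref{eq:spectra} is the maximum of $|(m_\nu^{-1})_{\tau\tau}|$ over the Majorana phases.
\end{proof}

In particular, the constant $c_*$ cannot be lowered. For small $m_*$, the largest possible $m_{\min}$ is $|U_{\tau1}|^2m_*$ for normal and $|U_{\tau3}|^2m_*$ for inverted ordering.

\section{\label{sec:models}Consequences for keV neutrino models}

\subsection{Quasi-degenerate neutrinos}

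For singlets above the weak scale, the non-unitarity of the leptonic mixing is $\eta_{\alpha\beta}=\frac12\sum_I\theta_{\alpha I}\theta_{\beta I}^*$. The weakest limit in the global fit of Ref.~\cite{Blennow} is $\eta_{\tau\tau}<1.0\cdot10^{-3}$, or $\hat\theta<0.045$. The new term in Eq.~\eqref{eq:main} is then at most about $5$~meV for $\hat y\le1$. It is about $16$~meV for $\hat y\le\sqrt{4\pi}$, where corrections of a few tens of percent must be expected. Even the simplified X-ray limit adds only about $1$~meV for $M_1\ge2$~keV.

Quasi-degeneracy would need $m_{\min}\gg50$~meV. The conclusion of Refs.~\cite{Merle,Review} therefore survives, and neither $CP$ violation nor a perturbative tuning of tree against loop terms can overturn it.

\subsection{The $\nu$MSM}

Using $D_{\alpha\beta}\le4\ell$ in Eq.~\eqref{eq:split}, together with $x\le\hat\theta^2M_2$, gives a second bound at two-loop order,
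\begin{equation}
 \|S\|\le2K\hat\theta^2(M_3-M_2)+2\cdot10^{-10}\,m_{\max}.
\end{equation}
In the $\nu$MSM, $N_{2,3}$ form a nearly degenerate pair at the GeV scale. For $\hat\theta^2\le10^{-5}$ and $M_3-M_2\le1$~MeV, the right-hand side is below $10^{-10}$~eV. The omitted orders are at most of order $\epsilon\cdot10^{-7}$~eV for $M_3\le5$~GeV. The usual prediction of an almost massless neutrino is thus safe in the $\nu$MSM. It relies on the properties of the heavy pair, however, and does not follow from the particle content and the X-ray limit alone.

\subsection{An explicit example}

Take $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.5$, and $\delta_{CP}=\pi$. Choose the signed masses $(0.1,\,-8.66,\,50.0)$~meV, which reproduce the observed splittings for normal ordering. Then
\begin{equation}
 m_\nu\simeq\begin{pmatrix}-1.46&-8.29&-2.62\\-8.29&20.85&27.39\\-2.62&27.39&22.05\end{pmatrix}{\rm meV},\qquad
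 \frac{1}{(m_\nu^{-1})_{\tau\tau}}=0.44~{\rm meV}.
\end{equation}
One null vector of the $e$-$\mu$ block is $\xi=(1,\,0.875,\,0)^T$. It gives the flavor pattern $m_\nu\xi\propto(-0.41,\,0.47,\,1)^T$.

For $M_2=10$~TeV and $M_3=100$~TeV, Eq.~\eqref{eq:D} yields $1.15\le D_{\tau\tau}\le1.17$. Eq.~\eqref{eq:solution} then gives $|w_{\tau I}|^2=0.22$~GeV, or
\begin{equation}
 |\theta_{\tau2}|^2=2.2\cdot10^{-5},\quad|\theta_{\tau3}|^2=2.2\cdot10^{-6},\quad|Y_{\tau2}|=0.27,\quad|Y_{\tau3}|=0.85 .
\end{equation}
The non-unitarity parameters are
\begin{equation}
 (\eta_{ee},\,\eta_{\mu\mu},\,\eta_{\tau\tau},\,|\eta_{e\mu}|)\simeq(2.0,\,2.6,\,12,\,2.3)\cdot10^{-6},
\end{equation}
all within the limits of Ref.~\cite{Blennow}. Heavy exchange in neutrino-less double beta decay involves $|\sum_{I=2,3}\theta_{eI}^2/M_I|\simeq4\cdot10^{-10}~{\rm GeV}^{-1}$. For nuclear momenta of $100$ to $200$~MeV this corresponds to an effective mass of about $4$ to $15$~meV, below the present limit~\cite{KLZ}.

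The couplings of $N_1$ play no role in this fit and can be as small as X-ray searches demand. The mass $m_{\min}=10^{-4}$~eV exceeds the tree-level limit for $7$~keV DM by more than three orders of magnitude. It exceeds the standard two-loop value~\cite{DIS} by nine.

\subsection{Limitations}

Four remarks delimit what has been shown.
\begin{itemize}
\item \emph{Fine-tuning}:\\
In the example, contributions of $0.2$~GeV cancel down to $0.05$~eV, and no symmetry enforces this. We do not propose it as a natural model. Its purpose is to show that a No-Go theorem valid for all parameters cannot omit the new term.
\item \emph{Higher orders}:\\
The decomposition of Theorem~\ref{th:fair} holds to all orders, but $S$ has been computed only at two loops. Eq.~\eqref{eq:solution} gives the couplings to leading order. The fine adjustment which achieves the cancellation depends on higher orders; we have shown that it exists, but have not computed it.
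\item \emph{Further constraints}:\\
Corollary~\ref{cor} imposes limits on the $\tau$ flavor only. The other couplings follow from Eq.~\eqref{eq:solution}, and limits on them can reduce the allowed range. Yukawa couplings of order one also endanger the stability of the Higgs potential~\cite{DMU}, which can be taken into account by lowering $y_0$. We have not addressed DM production or baryogenesis.
\item \emph{Particle content}:\\
A fourth singlet evades Eq.~\eqref{eq:tree} already at tree level, and a second Higgs doublet does so at one loop~\cite{GN}. Our theorems make no statement about such models.
\end{itemize}

\section{\label{sec:conc}Conclusions}

We have extended the No-Go theorem for keV sterile neutrino DM beyond tree level, for arbitrary masses and perturbative couplings of the two heavy singlets. To all orders, these singlets generate a matrix of rank two plus a remainder which is essentially a single $\tau\tau$ entry. At its leading order this entry is bounded by $m_*\simeq0.10~{\rm eV}\times\hat\theta\hat y$, and the bound is attained for a heavy mass ratio of about $11$. The attainable light mass matrices are characterized by $|(m_\nu^{-1})_{\tau\tau}|\ge1/m_*$.

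Quasi-degenerate neutrinos remain incompatible with keV DM, and the prediction of the $\nu$MSM is unchanged. A lightest mass well above $M_1\theta_1^2$, on the other hand, would not by itself exclude keV DM with three singlets. It would require non-degenerate heavy neutrinos with $\hat\theta\hat y\gtrsim m_{\min}/(0.1~{\rm eV})$, whose flavor pattern is fixed by $m_\nu$ up to a twofold ambiguity. This connects the absolute neutrino mass scale to precision tests of lepton unitarity.

\appendix

\section{\label{app:diagram}The two-$W$ diagram in detail}

The amplitude is known~\cite{PT,BM,CGGM,Aparici}. We rederive it in the form needed here. The two-loop term of $S$ determines a physical mass for arbitrary $Y$, so we are free to use the unitary gauge.

Write the $6\times6$ tree-level mass matrix as $V\,{\rm diag}(m_i)\,V^T$ with $V$ unitary. Its vanishing active block implies
\begin{equation}
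 \sum_{i=1}^6V_{\alpha i}V_{\beta i}\,m_i=0 .
 \label{eq:zero}
\end{equation}
At zero external momentum, the crossed diagram is
\begin{equation}
 (\Gamma_{LL})_{\alpha\beta}\supset-\frac{g^4}{4}\sum_iV_{\alpha i}V_{\beta i}\,m_i\int\!\frac{d^4p}{(2\pi)^4}\frac{d^4q}{(2\pi)^4}
 \frac{\gamma^\mu\slashed p\gamma^\nu\gamma^\rho\slashed q\gamma^\lambda\,\Pi_{\mu\rho}(p)\Pi_{\nu\lambda}(q)}{(p^2-a_\alpha)(q^2-a_\beta)\left[(p+q)^2-m_i^2\right]},
\end{equation}
with $\Pi_{\mu\rho}(p)=(g_{\mu\rho}-p_\mu p_\rho/M_W^2)/(p^2-M_W^2)$.

The double difference replaces $1/(p^2-a_\alpha)$ by $a_\alpha/[p^2(p^2-a_\alpha)]$, and likewise for $q$. Eq.~\eqref{eq:zero} allows us to subtract from the neutrino denominator its value at $m_i=0$. After these two steps the integral and all subintegrals converge, so the Dirac algebra can be done in four dimensions.

The four terms from the $W$ numerators are
\begin{equation}
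 4\slashed q\slashed p,\qquad-\frac{4p^2\,p\cdot q}{M_W^2},\qquad-\frac{4q^2\,p\cdot q}{M_W^2},\qquad\frac{p^2q^2\,\slashed q\slashed p}{M_W^4}.
\end{equation}
Under the integral $\slashed q\slashed p\to p\cdot q$. Including the $W$ denominators, their sum is
\begin{equation}
 \frac{4\,p\cdot q}{M_W^4}\left[1-\frac34\,\frac{p^2q^2}{(p^2-M_W^2)(q^2-M_W^2)}\right].
\end{equation}

We now pass to Euclidean momenta, with $s=p^2$ and $t=q^2$, and define $z_M\in(0,1]$ by
\begin{equation}
 z_M+\frac{1}{z_M}=\frac{s+t+M^2}{\sqrt{st}} .
\end{equation}
If $\vartheta$ is the angle between $p$ and $q$, then $(p+q)^2+M^2=(\sqrt{st}/z_M)(1+z_M^2+2z_M\cos\vartheta)$. The inverse of the last factor is $\sum_n(-z_M)^nU_n(\cos\vartheta)$, where the Chebyshev polynomials $U_n$ are orthonormal under the four-dimensional angular average. As $\cos\vartheta=U_1/2$,
\begin{equation}
 \left\langle\frac{p\cdot q}{(p+q)^2+M^2}\right\rangle=-\frac{z_M^2}{2}.
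 \label{eq:ang}
\end{equation}
Collecting the factors, we obtain
\begin{equation}
 S_{\alpha\beta}=\frac{g^4\,m_\alpha^2m_\beta^2}{(16\pi^2)^2M_W^4}\sum_iV_{\alpha i}V_{\beta i}\,m_i\,F_{\alpha\beta}(m_i),
 \label{eq:Sfull}
\end{equation}
where
\begin{align}
 F_{\alpha\beta}(M)&=\int_0^\infty\!\frac{ds}{s}\int_0^\infty\!\frac{dt}{t}\;\omega(s,t)\,\frac{z_0^2-z_M^2}{2},\nonumber\\
 \omega(s,t)&=\frac{s}{s+m_\alpha^2}\,\frac{t}{t+m_\beta^2}\left[1-\frac34\,\frac{st}{(s+M_W^2)(t+M_W^2)}\right].
 \label{eq:F}
\end{align}
For the sterile states, $V_{\alpha i}V_{\beta i}m_i=w_{\alpha I}w_{\beta I}$ up to $\Ord(\epsilon)$. The tree-level mass matrix of the three light states equals $m_\nu$ up to terms of order $\epsilon\,ww^T$. Those terms belong to the remainder. The part proportional to $m_\nu$ is negligible, since $F_{\alpha\beta}(M)$ vanishes like $M^2$, up to logarithms, for $M\ll m_\mu$. With $g^4/M_W^4=32G_F^2$, we recover Eq.~\eqref{eq:S}.

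There are two checks. For $M\gg M_W$ the slope of $F$ is $1/4$, so the $\tau\tau$ entry runs with the coefficient $K/2=2(m_\tau/v)^4/(16\pi^2)^2$ per unit of $\ln M$. This is the rank-raising coefficient in Eq.~(1) of Ref.~\cite{DIS}. For two heavy states of very different masses, Eq.~\eqref{eq:Sfull} also reproduces Eqs.~(3.3) and~(3.6) of Ref.~\cite{Aparici}.

\section{\label{app:F}Bounds on the loop function}

The idea is to write the slope as the mean value of $\omega$ in a probability distribution. By Eq.~\eqref{eq:ang} and one Feynman parameter,
\begin{equation}
 \int_0^\infty\!\frac{dt}{t}\frac{z_M^2}{2}=-\int\!\frac{d^4q}{\pi^2}\frac{p\cdot q}{q^4\left[(p+q)^2+M^2\right]}
 =\int_0^1\!dy\,\frac{ys}{ys+M^2}=H(r),
\end{equation}
where $r=s/M^2$ and $H(r)=1-\ln(1+r)/r$. The function $H$ increases from $0$ to $1$, and $z_M$ decreases with $M$. Therefore
\begin{equation}
 -\frac12\,\frac{\partial z_M^2}{\partial\ln M^2}\,\frac{ds}{s}\frac{dt}{t}
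\end{equation}
is a probability measure. It is symmetric in $s$ and $t$, and its marginal distribution in $r$ is $H'(r)\,dr$. Denoting the mean by $\mathbb E$, we have $\sigma=\mathbb E[\omega]$. Since $0<\omega\le1$, this proves $0<\sigma\le1$.

The inequality $\ln u\le(u-1/u)/2$ for $u\ge1$ gives
\begin{equation}
 H'(r)=\frac{1}{r^2}\left[\ln(1+r)-\frac{r}{1+r}\right]\le\frac{1}{2(1+r)} .
\end{equation}
For any mass $m$, with $k=m^2/M^2$, it follows that
\begin{equation}
 \mathbb E\left[\frac{m^2}{s+m^2}\right]\le\frac k2\int_0^\infty\!\frac{dr}{(1+r)(r+k)}=\frac k2\,\frac{\ln(1/k)}{1-k}\le\frac{\sqrt k}{2}=\frac{m}{2M}.
 \label{eq:mean}
\end{equation}
The last inequality states that the logarithmic mean of $1$ and $k$ is at least their geometric mean. From Eq.~\eqref{eq:F} one reads off
\begin{equation}
 \frac14\left(1-\frac{m_\alpha^2}{s+m_\alpha^2}-\frac{m_\beta^2}{t+m_\beta^2}\right)\le\omega\le\frac14+\frac34\left(\frac{M_W^2}{s+M_W^2}+\frac{M_W^2}{t+M_W^2}\right).
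\end{equation}
Taking the mean and using Eq.~\eqref{eq:mean} proves Eq.~\eqref{eq:slope}.

Finally, $\omega\le s/(s+m_\mu^2)$ and $F_{\alpha\beta}(0)=0$. Integrating the slope over $\ln M^2$ at fixed $r$ yields
\begin{equation}
 F_{\alpha\beta}(M)\le\mathbb E\left[\ln\left(1+\frac{rM^2}{m_\mu^2}\right)\right]\le\ln\left(1+\frac{M^2}{m_\mu^2}\right)+\mathbb E[\ln(1+r)] .
\end{equation}
An integration by parts gives
\begin{equation}
 \mathbb E[\ln(1+r)]=\int_0^\infty\!dr\,\frac{\ln(1+r)}{r(1+r)}=\frac{\pi^2}{6},
\end{equation}
which completes the proof of Theorem~\ref{th:loop}.

\end{document}
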